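\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Geometric flows, K\"ahler reduction and the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arezzo, Della Vedova and La Nave found static equations for a circle invariant K\"ahler metric under which its reductions move along a Mabuchi geodesic, the Calabi flow, the pseudo-Calabi flow or the K\"ahler-Ricci flow. We give a short proof of these results and of their converses, by applying one chain rule identity to two functions. The converse for the Calabi flow is obtained with no hypothesis on the scalar curvature.
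\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler manifold $P$ with a Hamiltonian holomorphic circle action carries a family of reduced metrics $g_\tau$, one for each regular level of the moment map $\mu$. If $\tau$ is regarded as time, a static equation on $P$ becomes an evolution equation on the quotient $M$. The curvature of such quotients was studied by Futaki \cite{Fut} and by Burns and Guillemin \cite{BG}. La Nave and Tian \cite{LT} showed that their $V$-soliton equation produces the K\"ahler-Ricci flow in this way, and Arezzo, Della Vedova and La Nave \cite{ADL} extended the correspondence to other flows.

The main result of \cite{ADL} is a list of five static equations, together with a construction of $P$ from a given path of metrics. In this note we reprove all of it. We treat:
\begin{itemize}
\item Mabuchi geodesics in Theorem \ref{thm:geo} (\cite[Theorem 3.2]{ADL});
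\item the Calabi and pseudo-Calabi flows in Theorems \ref{thm:cal} and \ref{thm:pcal} (\cite[Theorems 3.4 and 3.7]{ADL});
\item the unnormalized and normalized K\"ahler-Ricci flows in Theorems \ref{thm:kr} and \ref{thm:nkr} (\cite[Theorems 3.9 and 3.10]{ADL});
\item the construction of $P$ and the converses in Theorem \ref{thm:total} and Corollary \ref{cor:conv} (\cite[Theorems 4.1 and 4.5]{ADL}).
\end{itemize}
For compact $M$ each static equation is shown to be equivalent to its flow. Thus the converses follow from a single construction, and the lower bound on $\partial_\tau\scal(g_\tau)$ assumed in \cite[Theorem 4.5]{ADL} is not needed.

The proof in \cite{ADL} builds a global potential on $P$, takes its Legendre transform, and establishes a reduction formula for the Monge-Amp\`ere operator. The Laplacian, Ricci form and scalar curvature of $g_\tau$ are then computed in turn, and the converse construction uses the method of characteristics. The proof in \cite{LT}, for the K\"ahler-Ricci flow, computes the curvature of the circle bundle, a holomorphic coframe and the full complex Hessian of an invariant function. We need none of these steps. For an invariant function $u$, the chain rule says that
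$$ d^cu-\frac{\partial u}{\partial\tau}\,d^c\mu $$
is the $d^c$ of $u$ along $M$ at fixed $\tau$. We differentiate this identity once and apply it to the logarithm of the fibre radius and to $\log\det g_\tau$. This gives the variation of the reduced K\"ahler form and its Ricci form, and the scalar formulas follow by taking traces.

The ingredients have precedents. The normal form in Lemma \ref{lem:normal} is a version of the ansatz of LeBrun \cite{LeB} and Pedersen and Poon \cite{PP}. The identities \eqref{eq:ell} are found in \cite[Theorem 6.1]{BG} and \cite[Lemmas 3.3 and 3.6]{LT}. The restriction of the chain rule to one level set is \cite[Lemma 2.4]{ADL}, and the idea of obtaining the scalar curvature as a trace on $P$ is from \cite[Corollary 2.9]{ADL}. The simplification comes from using the chain rule on all levels at once, before any K\"ahler metric is chosen, so that the same short computation serves every flow in both directions. Everything we use from these papers is proved below.

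\section{Circle actions and their reductions}\label{sec:red}

Our conventions are $\omega=g(J\cdot,\cdot)$ and $d^cu=-du\circ J$, so that $dd^c=2i\partial\bar\partial$. The trace of a two-form is $\tr_\omega\eta=\sum_j\eta(e_j,Je_j)$, where $\{e_j,Je_j\}$ is an orthonormal basis. Then $\tr_\omega(du\wedge d^cv)=g(\nabla u,\nabla v)$, and we set
$$ \Delta=\tfrac12\tr_\omega dd^c=\tfrac12\dv\nabla,\qquad \Ric(\omega)=-\tfrac12dd^c\log\det(g_{j\bar k}),\qquad \scal(g)=\tr_\omega\Ric(\omega). $$

\subsection{The chain rule on a product}

Let $M$ be a connected complex $n$-fold, let $A\subset\mathbf C^*$ be an annulus centred at the origin (possibly punctured or unbounded) with coordinate $w$, and let $\pi:P=M\times A\to M$ be the projection. Let $V$ generate the rotations of $w$, and put
$$ s=|w|^2,\qquad y=-\tfrac12\log s. $$
Then $JV=\partial/\partial y$ and $dd^cy=0$. Note that $i_Vd^cu=-JV(u)$ for any function $u$.

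For the moment, let $\mu$ be any smooth invariant function with $JV(\mu)>0$. Then $(\pi,\mu)$ identifies $P/S^1$ with an open subset of $M\times\mathbf R$. As in \cite{ADL}, we only consider levels whose quotient is all of $M$.

\begin{assumption}
The parameter $\tau$ ranges over a nondegenerate interval $I$ such that $M\times I$ lies in the image of $(\pi,\mu)$. Equations on $P$ are understood on the connected set $\mu^{-1}(I)$.
\end{assumption}

A smooth family $\eta_\tau$ of forms on $M$ lifts to the form $\eta_\mu$ on $P$ whose value at $p$ is $\pi^*\eta_{\mu(p)}$. Lifts are annihilated by $i_V$ and $i_{JV}$. Every invariant function $u$ is the lift of a unique family $u_\tau$, its \emph{reduction}. We write $d_M$, $d^c_M$ and a prime for the commuting operations induced on lifts by $d$, $d^c$ on $M$ and by $\partial/\partial\tau$. The chain rule reads
\begin{equation}\label{eq:chain}
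d\eta_\mu=d_M\eta_\mu+d\mu\wedge\eta'_\mu .
\end{equation}
In particular $JV(u)=u'JV(\mu)$. Hence $y'=1/JV(\mu)$ and $u'=y'JV(u)$.

\begin{lem}\label{lem:D}
For an invariant function $u$, defined over an open subset of $M$, the form $Du:=d(d^cu-u'd^c\mu)$ satisfies
\begin{equation}\label{eq:D}
Du=d_Md^c_Mu+d\mu\wedge d^c_Mu'.
\end{equation}
\end{lem}
\begin{proof}
Compose $du=d_Mu+u'd\mu$ with $-J$. Since $\pi$ is holomorphic, this gives $d^cu-u'd^c\mu=d^c_Mu$. Now apply \eqref{eq:chain}.
\end{proof}

\subsection{The reduced metrics}

Suppose that $g$ is a K\"ahler metric on $P$ with moment map $\mu$, that is, $i_V\omega=d\mu$. Then $\nabla\mu=JV$, so $JV(\mu)=|V|^2>0$ and $y'=|V|^{-2}$. The reduced K\"ahler form $\omega_\tau$ on $M$ is defined by requiring that $\pi^*\omega_\tau$ and $\omega$ have the same restriction to $\mu^{-1}(\tau)$. We denote its metric, gradient and Laplacian by $g_\tau$, $\nabla_\tau$ and $\Delta_\tau$.

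\begin{lem}\label{lem:normal}
Let $\mu$ be an invariant function with $JV(\mu)>0$, let $\omega_\tau$ be a smooth family of K\"ahler forms on $M$, and put
\begin{equation}\label{eq:normal}
\omega=\omega_\mu+y'\,d\mu\wedge d^c\mu .
\end{equation}
Then $\omega$ is a positive $(1,1)$-form with $i_V\omega=d\mu$ and reductions $\omega_\tau$. It is closed if and only if
\begin{equation}\label{eq:var}
\omega'_\tau=-dd^cy_\tau=\tfrac12dd^c\log s_\tau .
\end{equation}
Every K\"ahler form with moment map $\mu$ is given by \eqref{eq:normal} in terms of its reductions.
\end{lem}
\begin{proof}
The tangent bundle of $P$ is the direct sum of the $J$-invariant subbundles $H=\ker d\mu\cap\ker d^c\mu$ and $\ker d\pi=\langle V,JV\rangle$. The first term of \eqref{eq:normal} is positive on $H$ and has kernel $\langle V,JV\rangle$. The second is positive on $\langle V,JV\rangle$, has kernel $H$, and vanishes on the level sets of $\mu$. Also $i_V\omega=y'JV(\mu)\,d\mu=d\mu$. This proves the first assertion.

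Since $dd^cy=0$, we have $d(y'd^c\mu)=-Dy$. So \eqref{eq:chain} and \eqref{eq:D} give
$$ d\omega=d\mu\wedge(\omega'_\mu+Dy)=d\mu\wedge(\omega'_\mu+d_Md^c_My). $$
Contracting with $JV$ shows that this vanishes exactly when \eqref{eq:var} holds.

Finally, a K\"ahler form with moment map $\mu$ differs from the right side of \eqref{eq:normal} by a $(1,1)$-form annihilated by $i_V$, hence also by $i_{JV}$. The difference vanishes on $H$, because $H$ is tangent to the level sets. Therefore it is zero.
\end{proof}

Until the end of Section \ref{sec:flows}, $g$ is a K\"ahler metric with moment map $\mu$. By \eqref{eq:normal}, the splitting $H\oplus\langle V,JV\rangle$ is orthogonal, and $d\pi$ maps $H_p$ isometrically onto $(T_{\pi(p)}M,g_{\mu(p)})$. The static equations of \cite{ADL} are written in terms of the following quantities:
\begin{gather*}
Q=\Delta\mu-JV\log|V|,\qquad \nu=d\Big(\frac{d^c\mu}{|V|^2}\Big),\\
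\rho=\Ric(\omega)+dd^c\log|V|+d\Big(\frac{Q}{|V|^2}\,d^c\mu\Big),\\
R=\scal(g)+2\Delta\log|V|+\frac{2Q^2+JV(Q)}{|V|^2}.
\end{gather*}
In a holomorphic chart $z$ of $M$, let $\ell$ be the lift of $\ell_\tau=\frac12\log\det\big((g_\tau)_{j\bar k}\big)$, so that $\Ric(\omega_\tau)=-dd^c\ell_\tau$.

\begin{prop}\label{prop:main}
The following identities hold:
\begin{gather}
\Ric(\omega)+dd^c\log|V|=-dd^c\ell,\qquad JV(\ell)=Q,\label{eq:ell}\\
\nu=\omega'_\mu-d\mu\wedge d^c_My',\qquad \rho=\Ric(\omega_\mu)-d\mu\wedge d^c_M\ell',\label{eq:forms}\\
\Big(\frac{2Q}{|V|^2}\Big)_\tau=\Delta_\tau\log s_\tau,\qquad R_\tau=\scal(g_\tau).\label{eq:traces}
\end{gather}
In particular $\ell'=Q/|V|^2$ does not depend on the chart.
\end{prop}
\begin{proof}
Use the holomorphic coordinates $(z,\log w)$ on $P$. Projecting the vectors $\partial/\partial z_j$ onto $H^{1,0}$ is a unipotent change of frame. It makes the Hermitian matrix of $g$ block diagonal, with blocks $g_\mu$ and $|V|^2/2$. Thus
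$$ \tfrac12\log\det g=\ell+\log|V|+\mathrm{const}. $$
Applying $dd^c$ gives the first identity in \eqref{eq:ell}. Applying $JV$ gives the second: $JV$ is a coordinate vector field and $\det g$ is a constant multiple of the volume density, so $JV\log\det g=\dv JV=2\Delta\mu$.

The definitions now read $\nu=-Dy$ and $\rho=-D\ell$. Hence \eqref{eq:forms} follows from \eqref{eq:D} and \eqref{eq:var}.

Take traces in \eqref{eq:forms}, using a basis adapted to the splitting. The terms containing $d\mu$ vanish on $H\times H$ and on the pair $(V,JV)$, so they contribute nothing. Thus $\tr_\omega\nu$ reduces to $\tr_{\omega_\tau}\omega'_\tau=\Delta_\tau\log s_\tau$, and $\tr_\omega\rho$ reduces to $\scal(g_\tau)$. On the other hand, for any function $k$,
$$ \tr_\omega d\Big(\frac{k}{|V|^2}\,d^c\mu\Big)=JV\Big(\frac{k}{|V|^2}\Big)+\frac{2k\,\Delta\mu}{|V|^2}=\frac{JV(k)+2kQ}{|V|^2}. $$
The cases $k=1$ and $k=Q$ give $\tr_\omega\nu=2Q/|V|^2$ and $\tr_\omega\rho=R$.
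\end{proof}

\section{The static equations and their flows}\label{sec:flows}

Fix $\tau_0\in I$, and put $\sigma=\omega_{\tau_0}$ and $\varphi_\tau=\int_{\tau_0}^\tau\log s_t\,dt$. By \eqref{eq:var},
$$ \omega_\tau=\sigma+i\partial\bar\partial\varphi_\tau,\qquad \varphi'_\tau=\log s_\tau=-2y_\tau . $$
Compactness of $M$ is used in this section only for converses, through the fact that a pluriharmonic function on a compact connected manifold is constant.

\begin{rem}
In \cite{ADL} the reduced form is written $\sigma+dd^c\psi_\tau$. The derivative $\psi'_\tau$ is taken to be $\frac12\log s_\tau$ for the Calabi and K\"ahler-Ricci flows, but $\log s_\tau$ for geodesics and the pseudo-Calabi flow. The last two statements there should be read with the potential $\varphi_\tau=2\psi_\tau$, for which those equations have their usual form. The five static equations below are exactly those of \cite{ADL}, except that we allow any real constant $\lambda$.
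\end{rem}

\subsection{Geodesics}

The geodesic equation of Mabuchi's metric \cite{Mab} on the space of K\"ahler potentials is $\varphi''_\tau=\frac12|\nabla_\tau\varphi'_\tau|^2$, with the norm taken in $g_\tau$.

\begin{thm}\label{thm:geo}
The metric $g$ satisfies
\begin{equation}\label{eq:geo}
\Delta s=h(\mu)\,s
\end{equation}
for some smooth function $h$ if and only if $\varphi_\tau+\kappa(\tau)$ is a geodesic for some smooth function $\kappa$.
\end{thm}
\begin{proof}
Since $s=e^{-2y}$ and $\Delta y=0$, we have $\Delta s=2s|\nabla y|^2$. The decomposition $dy=d_My+y'd\mu$ is orthogonal, and $|d\mu|^2=1/y'$. Therefore
$$ \Big(\frac{\Delta s}{s}\Big)_\tau=2|\nabla_\tau y_\tau|^2+2y'_\tau=\tfrac12|\nabla_\tau\varphi'_\tau|^2-\varphi''_\tau . $$
The two conditions thus correspond under $h=\kappa''$.
\end{proof}

\subsection{The Calabi and pseudo-Calabi flows}

\begin{thm}\label{thm:cal}
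If $g$ satisfies
\begin{equation}\label{eq:cal}
R=\log s+h(\mu)
\end{equation}
for some smooth function $h$, then the reductions solve the Calabi flow $\omega'_\tau=\frac12dd^c\scal(g_\tau)$. The converse holds if $M$ is compact.
\end{thm}
\begin{proof}
By \eqref{eq:var} and \eqref{eq:traces}, $\omega'_\tau-\frac12dd^c\scal(g_\tau)=\frac12dd^c(\log s-R)_\tau$.
\end{proof}

The next flow is due to Chen and Zheng \cite{CZ}. On a compact manifold its constant $\lambda$ is necessarily the average scalar curvature.

\begin{thm}\label{thm:pcal}
The metric $g$ satisfies
\begin{equation}\label{eq:pcal}
R+\frac{2Q}{|V|^2}=\lambda
\end{equation}
if and only if the reductions solve the pseudo-Calabi flow $\Delta_\tau\varphi'_\tau+\scal(g_\tau)=\lambda$.
\end{thm}
\begin{proof}
Add the two identities in \eqref{eq:traces}.
\end{proof}

\subsection{The K\"ahler-Ricci flow}

\begin{thm}\label{thm:kr}
If $g$ satisfies
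\begin{equation}\label{eq:kr}
\Ric(\omega)+dd^c\log|V|+d\Big(\frac{Q+1}{|V|^2}\,d^c\mu\Big)=0,
\end{equation}
then the reductions solve the K\"ahler-Ricci flow $\omega'_\tau=-\Ric(\omega_\tau)$. The converse holds if $M$ is compact.
\end{thm}
\begin{proof}
By \eqref{eq:forms}, the left side of \eqref{eq:kr} is
$$ \rho+\nu=\Ric(\omega_\mu)+\omega'_\mu-d\mu\wedge d^c_M(\ell'+y'). $$
If it vanishes, restriction to the level sets gives the flow. Conversely, the flow says that $d_Md^c_M(\ell+y)=0$. Differentiating in $\tau$ shows that the globally defined function $\ell'_\tau+y'_\tau$ is pluriharmonic, hence constant on $M$. So the last term vanishes as well.
\end{proof}

The last static equation is the $V$-soliton equation of La Nave and Tian \cite[Theorem 3.7]{LT}.

\begin{thm}\label{thm:nkr}
If $g$ satisfies
\begin{equation}\label{eq:nkr}
\Ric(\omega)+dd^c\big(\log|V|+f(\mu)\big)=\lambda\omega
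\end{equation}
for some smooth function $f$, then there is a constant $a$ such that
\begin{equation}\label{eq:nflow}
(\lambda\tau-a)\,\omega'_\tau=-\Ric(\omega_\tau)+\lambda\omega_\tau .
\end{equation}
The converse holds if $M$ is compact. Equation \eqref{eq:nflow} becomes the normalized K\"ahler-Ricci flow $\partial_t\omega_\tau=-\Ric(\omega_\tau)+\lambda\omega_\tau$ on setting $\tau=(a+be^{\lambda t})/\lambda$ if $\lambda\neq0$, or $\tau=b-at$ if $\lambda=0$, with $b$ constant.
\end{thm}
\begin{proof}
For any smooth $f$, put $u=f(\mu)-\ell$ and $k=JV(u)$. Then $u'=ky'$, and by \eqref{eq:ell} the function $k$ is globally defined. Also by \eqref{eq:ell}, equation \eqref{eq:nkr} says that $E:=dd^cu-\lambda\omega$ vanishes. Expanding $dd^cu=Du+d(ky'd^c\mu)$ and using \eqref{eq:normal}, we find
$$ E=Du-k\,Dy-\lambda\omega_\mu+y'\,d(k-\lambda\mu)\wedge d^c\mu . $$
The first three terms are annihilated by $i_V$, so $i_VE=d(k-\lambda\mu)$. Moreover, whenever $k=\lambda\mu-a$ for a constant $a$, we have $d^c_Mu'=k\,d^c_My'$, and then \eqref{eq:D} and \eqref{eq:var} give
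\begin{equation}\label{eq:E}
E=\Ric(\omega_\mu)+(\lambda\mu-a)\,\omega'_\mu-\lambda\omega_\mu .
\end{equation}
If $E=0$, then $k-\lambda\mu$ is constant, and \eqref{eq:E} gives \eqref{eq:nflow}.

Conversely, differentiating \eqref{eq:nflow} in $\tau$ gives $dd^c\big(\ell'_\tau+(\lambda\tau-a)y'_\tau\big)=0$. So the function in parentheses depends only on $\tau$. Choose $f$ to be a primitive of it. Then $u'=(\lambda\mu-a)y'$, that is, $k=\lambda\mu-a$, and $E=0$ by \eqref{eq:E}.

The last assertion holds because $d\tau/dt=\lambda\tau-a$.
\end{proof}

\section{Construction of the total space and the converse theorems}

Lemma \ref{lem:normal} provides a K\"ahler metric as soon as we have a function $\mu$ for which \eqref{eq:var} holds. Finding one only requires inverting an increasing function of one variable.

\begin{thm}\label{thm:total}
Let $\omega_\tau$, $\tau\in I$, be a smooth path of cohomologous K\"ahler forms on a compact manifold $M$. Then $M\times\mathbf C^*$ carries an invariant K\"ahler metric, with a moment map $\mu$, whose reduction at each $\tau\in I$ is $(M,\omega_\tau)$. If $I$ is open, the image of $\mu$ is $I$. If $I=[0,T)$ with $0<T\le+\infty$, one may replace $\mathbf C^*$ by $\{0<|w|<1\}$.
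\end{thm}
\begin{proof}
By the $dd^c$-lemma, $\omega_\tau=\sigma+dd^c\psi_\tau$ for a fixed K\"ahler form $\sigma$. We take $\psi_\tau$ of mean zero, so that it is given by the Green operator of $\sigma$ and is smooth in $\tau$. Extend $\psi_\tau$ smoothly a little beyond any endpoint that belongs to $I$. Positivity persists, so we may assume that $I$ is open.

Choose a diffeomorphism $\chi:I\to\mathbf R$ with $\chi'>0$, and a smooth function $b$ on $I$ with $b'(\tau)\geq\chi'(\tau)+\max_M|\psi''_\tau|$. Put $Y_\tau=b(\tau)-\psi'_\tau$. Then $Y'_\tau\ge\chi'(\tau)$, so $(x,\tau)\mapsto(x,Y_\tau(x))$ is a diffeomorphism from $M\times I$ onto $M\times\mathbf R$. Hence the equation
$$ Y_{\mu(x,w)}(x)=-\log|w| $$
defines a smooth invariant function $\mu:M\times\mathbf C^*\to I$ with $JV(\mu)>0$ and $y_\tau=Y_\tau$. Since $\omega'_\tau=-dd^cY_\tau$, Lemma \ref{lem:normal} shows that \eqref{eq:normal} is the required K\"ahler form.

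For the last assertion, add a constant to $b$ so that $Y_0>0$. Then $|w|<1$ on $\mu^{-1}([0,T))$.
\end{proof}

\begin{cor}\label{cor:conv}
Let $M$ be compact. Every smooth geodesic, Calabi flow or pseudo-Calabi flow on $M$ is the family of reductions of a solution of \eqref{eq:geo}, \eqref{eq:cal} or \eqref{eq:pcal} respectively. Every unnormalized or normalized K\"ahler-Ricci flow with constant K\"ahler class arises in the same way from \eqref{eq:kr} or \eqref{eq:nkr}.
\end{cor}
\begin{proof}
Take $\tau$ to be the time $t$, except for the normalized flow with $\lambda\ne0$, where we take $\tau=e^{\lambda t}/\lambda$. Apply Theorem \ref{thm:total} to the path of K\"ahler forms. The derivative of any path of potentials for it differs from $\varphi'_\tau$ by a function of $\tau$ alone. So the converse parts of Theorems \ref{thm:geo}--\ref{thm:nkr} apply.
\end{proof}

\begin{rem}
When the K\"ahler class varies, one must use a nontrivial bundle, as in \cite[Theorem 3.8]{LT}. Let $P$ be the complement of the zero section of a holomorphic line bundle over $M$. A change of trivialization alters $y$ by a pluriharmonic function on $M$. Hence $y'$ and $d_Md^c_My$ are globally defined, and Section \ref{sec:red} and Theorems \ref{thm:kr} and \ref{thm:nkr} hold with the same proofs.

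For example, let $\omega_\tau$ be any unnormalized K\"ahler-Ricci flow on a compact $M$ over an open interval. Take the canonical bundle, with points $w\,dz_1\wedge\dots\wedge dz_n$. Then $y+\ell_\tau$ does not depend on the chart. Choose $b$ with $b'\geq\chi'+\max_M|\ell'_\tau|$ and define $\mu$ as above, with $Y_\tau=b(\tau)-\ell_\tau$. Condition \eqref{eq:var} is now the flow equation itself, so \eqref{eq:normal} is K\"ahler. It solves \eqref{eq:kr} by Theorem \ref{thm:kr}.
\end{rem}

\end{document}
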